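\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{fullpage}
\usepackage{hyperref}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\B}{\mathbb B}
\newcommand{\Sm}{{\mathbb S^{m-1}}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\dint}{\,\mathrm{d}}
\newcommand{\prosec}{\diamondsuit}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\ISt}{I_{\mathrm{Stiefel}}}
\newcommand{\cP}{\mathscr P}
\newcommand{\cC}{\mathscr C}
\newcommand{\cA}{\mathscr A}
\newcommand{\cO}{\mathscr O}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{thmalpha}{Theorem}
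\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{\bf Short Proofs of the Limit Theorems for the Volume of\\
Random Projections and Sections of $\ell_p^N$-balls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\small Project the unit ball of $\ell_p^N$ onto a uniform random subspace of fixed dimension, or intersect it with such a subspace. Prochno, Th\"ale, and Tuchel [arXiv:2412.16054] showed that the resulting volume satisfies a central limit theorem, a moderate deviation principle, and a large deviation principle as $N\to\infty$. We give short proofs of all three theorems in their full parameter ranges, without limit theorems in function spaces. A convexity estimate identifies the volume, up to a negligible error, with an average of independent real random variables. This gives the first two theorems, together with the variance and an explicit quadratic rate function. The third is derived from the classical theorem of Sanov by changes of measure.
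\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

A recurring theme in Asymptotic Geometric Analysis is that low-dimensional random images of high-dimensional convex bodies look alike. Sections and projections are nearly round by the Dvoretzky--Milman theorem, and marginals are nearly Gaussian by Klartag's central limit theorem \cite{Klartag}. Information about the original body survives in the fluctuations and in the rare events. For the unit balls $\B_p^N$ of $\ell_p^N$, these have been studied by Gantert, Kim, and Ramanan \cite{GKR} and by Kabluchko, Prochno, and Th\"ale \cite{KPT}, among many others.

For the volume, Paouris, Pivovarov, and Zinn \cite{PPZ} proved asymptotic normality of random projections of the cube onto subspaces of fixed dimension $m$. They write this volume as the volume of a Gaussian zonotope divided by a determinant, and analyse both terms by means of $U$-statistics. Projections of $\B_p^N$ onto a random line are treated in \cite{KPT}, and random sections of fixed codimension by Adamczak, Pivovarov, and Simanjuntak \cite{APS}.

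The present paper concerns the three main theorems of Prochno, Th\"ale, and Tuchel \cite{PTT}: a central limit theorem (CLT), a moderate deviation principle (MDP), and a large deviation principle (LDP) for the volume of $m$-dimensional random projections and sections of $\B_p^N$. Their method is to prove each limit theorem first in the Banach space $C(\Sm)$. For the CLT this involves a functional CLT under an entropy condition, a Taylor expansion in a random matrix, and a Banach-valued law of large numbers. The result is then carried over to the volume by Hadamard derivatives and an infinite-dimensional delta method, and the variance is extracted from the covariance kernel of the limiting process. The MDP requires, in addition, projective limits and deviation principles in Banach spaces. The LDP rests on a theorem of Kim and Ramanan \cite{KR} about the columns of a random Stiefel matrix. Independently, Kabluchko and Sonnleitner \cite{KS} deduced from the same theorem an LDP for the random bodies themselves.

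Our purpose is to prove the three theorems with classical tools only. The argument has three parts.
\begin{itemize}
\item[(i)] We linearize the volume at the Euclidean ball, with an error controlled by an \emph{integral} over the sphere. By rotation invariance, bounding this error is a problem about one fixed direction, so no stochastic process has to be shown to be tight.
\item[(ii)] We integrate over the sphere before passing to the limit. The linear term then becomes an average of independent real random variables, each a function of the length of a Gaussian vector. The CLT and the MDP follow from their one-dimensional versions, and the variance from the moments of the $\chi$-distribution.
\item[(iii)] For the LDP we use the contraction principle as in \cite{KS}. The form of the Kim--Ramanan theorem that this requires is proved here directly from Sanov's theorem.
\end{itemize}

Some ingredients are borrowed. The Gaussian quotient is that of \cite{PPZ}, and the description of the bodies by support functions in Lemma \ref{lem:rep} appears in \cite{PTT,KS}. That radial and support functions agree to first order at a ball is a step in \cite{PTT}, closely related to Aleksandrov's variational formula for the volume \cite[Section 7.5]{Schneider}. What we add to it is the pointwise estimate \eqref{eq:gap}, whose use of convexity is in the spirit of the asymptotic theory of convex minimization problems in statistics, see \cite{Pollard}. The limit theorems in $C(\Sm)$ obtained in \cite{PTT} are neither used nor reproved.

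\section{Main results}\label{sec:results}

We first state the three limit theorems, and then the deterministic estimate behind the first two.

The dimension $m\in\N$ is fixed throughout, and $q$ is the H\"older conjugate of $p$. For $N\geq m$, let $E_N$ be a uniformly distributed $m$-dimensional subspace of $\R^N$. As in \cite{PTT}, the symbol $\prosec$ denotes either orthogonal projection ($\prosec=|$) or intersection ($\prosec=\cap$). We put
\[
X_N:=\vol_m\big(N^{\frac1p-\frac12}(\B_p^N\prosec E_N)\big),
\qquad
r:=\begin{cases} q&:\quad \prosec=|,\\ p&:\quad \prosec=\cap.\end{cases}
\]
In the symbols $\pm$ and $\mp$, \emph{the upper sign refers to projections and the lower sign to sections}. We write $\|\cdot\|$ for the Euclidean norm, $\kappa_m:=\vol_m(\B_2^m)$, and $\gamma$ for the standard Gaussian measure on $\R^m$. For $g\sim\gamma$ and $s>0$, let
\[
a_s:=\E|\langle g,e_1\rangle|^s=\frac{2^{s/2}\,\Gamma(\frac{s+1}2)}{\sqrt\pi},
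\qquad
b_s:=\E\|g\|^s=\frac{2^{s/2}\,\Gamma(\frac{m+s}2)}{\Gamma(\frac m2)}.
\]

\subsection{Statement of the main theorems}

The following are Theorems A, B, and C of \cite{PTT}. The constants in the first two are
\begin{equation}\label{eq:constants}
\mu_\prosec:=\kappa_m\,a_r^{\pm m/r},
\qquad
\sigma_\prosec^2:=\mu_\prosec^2\bigg(\frac{m^2}{r^2}\Big(\frac{b_{2r}}{b_r^2}-1\Big)-\frac m2\bigg).
\end{equation}
Inserting the values of $a_r$, $b_r$, and $b_{2r}$ gives the expressions listed in \cite{PTT}.

\begin{thmalpha}[CLT]\label{thm:clt}
Let $p\in(1,\infty]\setminus\{2\}$ for projections and $p\in[1,\infty)\setminus\{2\}$ for sections; equivalently, $r\in[1,\infty)\setminus\{2\}$. Then $\sigma_\prosec^2>0$ and
\[
\sqrt N\,(X_N-\mu_\prosec)\xrightarrow[N\to\infty]{\mathrm d}\mathcal N(0,\sigma_\prosec^2).
\]
\end{thmalpha}

\begin{thmalpha}[MDP]\label{thm:mdp}
Let $p\in(2,\infty]$ for projections and $p\in[1,2)$ for sections; equivalently, $r\in[1,2)$. If $\beta_N\to\infty$ and $\beta_N=o(\sqrt N)$, then $\frac{\sqrt N}{\beta_N}(X_N-\mu_\prosec)$ satisfies an LDP on $\R$ with speed $\beta_N^2$ and good rate function $x\mapsto x^2/(2\sigma_\prosec^2)$.
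\end{thmalpha}

In \cite{PTT} this rate function is described through a variational problem. Since rate functions are unique, Theorem \ref{thm:mdp} gives it in closed form.

To state the LDP, let $\nu$ be a probability measure on $\R^m$ with finite $r$-th moment, $r\in[1,\infty)$. Its \emph{$L_r$-zonoid} $Z_r(\nu)$ is the compact convex set with support function
\[
h(Z_r(\nu),u)=\Big(\int_{\R^m}|\langle x,u\rangle|^r\dint\nu(x)\Big)^{1/r},\qquad u\in\R^m.
\]
Writing $K^\circ$ for the polar of a set $K$, we define
\[
F_r(\nu):=\begin{cases}\vol_m(Z_r(\nu))&:\quad\prosec=|,\\ \vol_m(Z_r(\nu)^\circ)&:\quad\prosec=\cap.\end{cases}
\]
Since $Z_r(\gamma)=a_r^{1/r}\B_2^m$, we have $F_r(\gamma)=\mu_\prosec$. Let $\cC(\nu):=\int xx^*\dint\nu(x)$, where $*$ denotes transposition. Let $\cP$ be the set of probability measures with finite second moment for which $\Id-\cC(\nu)$ is positive semidefinite. With $H(\,\cdot\,|\,\cdot\,)$ denoting relative entropy, put
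\[
\ISt(\nu):=H(\nu|\gamma)+\tfrac12\tr\big(\Id-\cC(\nu)\big),\qquad\nu\in\cP.
\]

\begin{thmalpha}[LDP]\label{thm:ldp}
Let $p$ be as in Theorem \ref{thm:mdp}. Then $X_N$ satisfies an LDP on $[0,\infty)$ with speed $N$ and good rate function
\[
I^\prosec_{\mathrm{LDP}}(x)=\inf\big\{\ISt(\nu)\,:\,\nu\in\cP,\ F_r(\nu)=x\big\}.
\]
\end{thmalpha}

Remark \ref{rmk:rate} relates this formula to the one in \cite{PTT}.

\subsection{A linearization result}

For $r\in[1,\infty)$, a probability measure $\nu$ with finite $r$-th moment, and $u\in\Sm$, define
\[
D_{r,\nu}(u):=\frac1{a_r}\int_{\R^m}\sgn(\langle x,u\rangle)\,|\langle x,u\rangle|^{r-1}\,x\dint\nu(x)\in\R^m,
\]
where the integrand is $0$ if $\langle x,u\rangle=0$. With $\mathrm du$ denoting the uniform probability measure on $\Sm$, let
\[
\Delta_r(\nu):=\int_\Sm\|D_{r,\nu}(u)-u\|\dint u,
\qquad
T_r(\nu):=\frac1{b_r}\int_{\R^m}\|x\|^r\dint\nu(x)-1.
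\]

\begin{proposition}\label{prop:lin}
Let $r\in[1,\infty)$ and $\theta:=\frac1{2m}$. Then $|T_r(\nu)|\leq\Delta_r(\nu)$. Moreover, there are $c,C>0$, depending only on $m$ and $r$, such that
\[
\Big|\frac{F_r(\nu)}{F_r(\gamma)}-\Big(1\pm\frac mr\,T_r(\nu)\Big)\Big|\leq C\,\Delta_r(\nu)^{1+\theta}
\qquad\text{whenever }\Delta_r(\nu)\leq c.
\]
\end{proposition}

\section{Preliminaries and more notation}\label{sec:prelim}

\subsection{Notation from convex geometry and probability}

The letters $c,C$ denote positive constants that depend only on $m$ and $r$ and may change from line to line. A convex body $K\subseteq\R^m$ with the origin in its interior has support function $h(K,u)=\max_{x\in K}\langle x,u\rangle$, radial function $\rho(K,u)=\max\{t\geq0:tu\in K\}$, and polar $K^\circ=\{u:h(K,u)\leq1\}$. Polar coordinates give
\begin{equation}\label{eq:polar}
\vol_m(K)=\kappa_m\int_\Sm\rho(K,u)^m\dint u,
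\qquad
\vol_m(K^\circ)=\kappa_m\int_\Sm h(K,u)^{-m}\dint u.
\end{equation}

Sets of probability measures carry the weak topology. The set $\cP$ is compact, being tight by Markov's inequality and closed by Fatou's lemma. The image of $\nu$ under an $m\times m$ matrix $A$ is written $A\nu$. The map $(A,\nu)\mapsto A\nu$ is continuous by Slutsky's theorem.

\subsection{Background from the theory of large deviations}

Random elements $\xi_N$ of a metric space satisfy an LDP with speed $s_N\to\infty$ and good rate function $I\geq0$ if $I$ has compact sublevel sets and, for all open $O$ and closed $A$,
\[
\liminf_{N\to\infty}\frac1{s_N}\log\P[\xi_N\in O]\geq-\inf_OI,
\qquad
\limsup_{N\to\infty}\frac1{s_N}\log\P[\xi_N\in A]\leq-\inf_AI.
\]
We use the following textbook facts. None of them is needed for Theorem \ref{thm:clt}.
\begin{itemize}
\item[(F1)] \cite[Theorem 3.7.1]{DZ} Let $\xi_1,\xi_2,\ldots$ be i.i.d.\ centred real random variables with variance $v>0$ and $\E e^{\lambda|\xi_1|}<\infty$ for some $\lambda>0$. If $\beta_N\to\infty$ and $\beta_N=o(\sqrt N)$, then $\frac1{\beta_N\sqrt N}\sum_{i=1}^N\xi_i$ satisfies an LDP with speed $\beta_N^2$ and good rate function $x^2/(2v)$.
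\item[(F2)] \cite[Theorem 4.2.13]{DZ} If real random variables $\xi_N$ satisfy an LDP with speed $s_N$ and a good rate function, and $\frac1{s_N}\log\P[|\xi_N-\xi_N'|>\eta]\to-\infty$ for every $\eta>0$, then the $\xi_N'$ satisfy the same LDP.
\item[(F3)] \cite[Section 6.2]{DZ} (Sanov's theorem) The empirical measures of i.i.d.\ random vectors in $\R^m$ with law $\tau$ satisfy an LDP with speed $N$ and the convex good rate function $H(\,\cdot\,|\tau)$.
\item[(F4)] \cite[Lemma 4.1.5 and Theorem 4.2.1]{DZ} (Contraction principle) Let $\xi_N$ satisfy an LDP with good rate function $I$. Let $F$ be a continuous map into a metric space, defined on a Borel set that contains $\{I<\infty\}$ and, almost surely, each $\xi_N$. Then $F(\xi_N)$ satisfies an LDP with the same speed and good rate function $x\mapsto\inf\{I(y):F(y)=x\}$.
\end{itemize}
Finally, if compact sets $A_k$ decrease to $A$ and $J\geq0$ is lower semicontinuous, then
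\begin{equation}\label{eq:inf}
\inf_{A_k}J\uparrow\inf_AJ,
\end{equation}
as one sees by taking a limit point of minimizers.

\section{Proofs}\label{sec:proofs}

In Section \ref{sec:rep} we express $X_N$ through independent Gaussian vectors. Proposition \ref{prop:lin} is proved in Section \ref{sec:lin}, and Theorems \ref{thm:clt} and \ref{thm:mdp} are deduced from it in Section \ref{sec:clt}. The proof of Theorem \ref{thm:ldp} in Section \ref{sec:ldp} depends only on Section \ref{sec:rep}.

\subsection{Volume representation}\label{sec:rep}

Let $G$ be the $m\times N$ matrix with independent columns $g_1,\ldots,g_N\sim\gamma$, and define
\[
\nu_N:=\frac1N\sum_{i=1}^N\delta_{g_i},
\qquad
S_N:=\cC(\nu_N)=\frac1NGG^*,
\qquad
L_N:=S_N^{-1/2}\nu_N.
\]
The matrix $S_N$ is almost surely invertible, and $\cC(L_N)=\Id$. The matrix $V:=(GG^*)^{-1/2}G$ has orthonormal rows, and $L_N$ is the empirical measure of the columns of $\sqrt NV$.

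For an orthogonal $N\times N$ matrix $U$, replacing $G$ by $GU$ preserves the law of $G$, leaves $S_N$ unchanged, and turns $V$ into $VU$. Averaging over $U$ shows that $V$ is a uniformly distributed orthonormal frame, independent of $S_N$. In particular, $L_N$ and $S_N$ are independent. As the theorems concern only the law of each $X_N$, we may take $E_N$ to be the row space of $V$.

\begin{lemma}\label{lem:rep}
For $r\in[1,\infty)$ we have $X_N=F_r(L_N)$ and
\begin{equation}\label{eq:quotient}
\frac{X_N}{\mu_\prosec}=\frac{F_r(\nu_N)/F_r(\gamma)}{F_2(\nu_N)/F_2(\gamma)}.
\end{equation}
\end{lemma}

\begin{proof}
By definition, $h(Z_r(L_N),u)=N^{\frac12-\frac1r}\|V^*u\|_r$. The map $V$ sends $E_N$ isometrically onto $\R^m$ and vanishes on $E_N^\perp$. It therefore sends $\B_p^N|E_N$ to $V\B_p^N$, which has support function $\|V^*u\|_q$, and it sends $\B_p^N\cap E_N$ to $\{u:\|V^*u\|_p\leq1\}$. After scaling by $N^{\frac1p-\frac12}=N^{\frac12-\frac1q}$, these sets are $Z_q(L_N)$ and $Z_p(L_N)^\circ$. Thus $X_N=F_r(L_N)$.

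From $Z_r(A\nu)=AZ_r(\nu)$ we get $F_r(\nu_N)=(\det S_N)^{\pm1/2}F_r(L_N)$. The same identity for the exponent $2$ reads $F_2(\nu_N)=(\det S_N)^{\pm1/2}F_2(\gamma)$, because $Z_2(L_N)=\B_2^m=Z_2(\gamma)$. Dividing gives \eqref{eq:quotient}.
\end{proof}

\subsection{Proof of the linearization}\label{sec:lin}

\begin{proof}[Proof of Proposition \ref{prop:lin}]
We drop $r$ and $\nu$ from the symbols $D,\Delta,T$ and put $d(u):=\|D(u)-u\|$. Let $K:=a_r^{-1/r}Z_r(\nu)$ and
\[
f(u):=h(K,u)^r=\frac1{a_r}\int_{\R^m}|\langle x,u\rangle|^r\dint\nu(x).
\]
For $u\in\Sm$ and $y\in\R^m$ we have
\begin{equation}\label{eq:convex}
|f(u)-1|=|\langle D(u)-u,u\rangle|\leq d(u),
\qquad
f(u+y)\geq f(u)+r\langle D(u),y\rangle,
\end{equation}
the second by convexity of $t\mapsto|t|^r$. Rotation invariance gives $\int_\Sm|\langle x,u\rangle|^r\dint u=\frac{a_r}{b_r}\|x\|^r$, where the constant is found by integrating against $\gamma$. Hence
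\begin{equation}\label{eq:T}
T=\int_\Sm(f(u)-1)\dint u,
\end{equation}
and $|T|\leq\Delta$ follows.

\medskip
\emph{Step 1: $K$ is close to the ball.} Suppose $\Delta\leq1$. Then $\int\|x\|^r\dint\nu\leq2b_r$, so on $\Sm$ the function $f$ is $\Lambda$-Lipschitz with values in $[0,\Lambda]$, where $\Lambda:=2rb_r/a_r\geq2$. Let $\varepsilon:=\max_{\Sm}|f-1|\leq\Lambda$. Then $d\geq|f-1|\geq\varepsilon/2$ on a spherical cap of radius $\varepsilon/(2\Lambda)$, whence $\Delta\geq c\varepsilon^m$. In other words,
\begin{equation}\label{eq:eps}
\sqrt\varepsilon\leq C\Delta^\theta.
\end{equation}
From now on, $\Delta$ is so small that $\varepsilon\leq\frac12$.

\medskip
\emph{Step 2: the radial function.} Fix $u\in\Sm$. For $t\geq0$, the point $tu$ lies in $K$ if and only if $t\langle u,v\rangle\leq h(K,v)$ for all $v$ with $\langle u,v\rangle>0$. Normalizing $\langle u,v\rangle=1$, we obtain
\[
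\tilde f(u):=\rho(K,u)^r=\min_{y\perp u}f(u+y).
\]
Since $f$ is $r$-homogeneous, a minimizer $y$ satisfies
\[
(1-\varepsilon)(1+\|y\|^2)^{r/2}\leq\tilde f(u)\leq f(u)\leq1+\varepsilon.
\]
Thus $\tilde f(u)\in[\frac12,\frac32]$ and, as $r\geq1$, also $\|y\|^2\leq\big(\frac{1+\varepsilon}{1-\varepsilon}\big)^2-1\leq16\varepsilon$. Now \eqref{eq:convex} and $y\perp u$ yield
\begin{equation}\label{eq:gap}
0\leq f(u)-\tilde f(u)\leq-r\langle D(u)-u,y\rangle\leq4r\sqrt\varepsilon\,d(u).
\end{equation}

\medskip
\emph{Step 3: integration.} By \eqref{eq:polar}, the ratio $F_r(\nu)/F_r(\gamma)$ equals $\int_\Sm\tilde f^{\,m/r}\dint u$ for projections and $\int_\Sm f^{-m/r}\dint u$ for sections. Taylor's theorem on $[\frac12,\frac32]$, together with \eqref{eq:gap} and \eqref{eq:convex}, gives on $\Sm$
\[
\big|\tilde f^{\,m/r}-f^{m/r}\big|\leq C\sqrt\varepsilon\,d,
\qquad
\Big|f^{\pm m/r}-\Big(1\pm\frac mr(f-1)\Big)\Big|\leq C(f-1)^2\leq C\varepsilon\,d.
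\]
Integrating and using \eqref{eq:T}, we find in both cases that $F_r(\nu)/F_r(\gamma)$ differs from $1\pm\frac mrT$ by at most $C\sqrt\varepsilon\,\Delta$. By \eqref{eq:eps}, this is at most $C\Delta^{1+\theta}$.
\end{proof}

\subsection{Proof of the central limit theorem and the moderate deviation principle}\label{sec:clt}

Let $\Delta_N:=\Delta_r(\nu_N)+\Delta_2(\nu_N)$ and
\[
\varphi(x):=\frac mr\Big(\frac{\|x\|^r}{b_r}-1\Big)-\frac{\|x\|^2-m}2.
\]
Since $b_2=m$, we have $\frac mrT_r(\nu_N)-\frac m2T_2(\nu_N)=\frac1N\sum_{i=1}^N\varphi(g_i)$. Apply Proposition \ref{prop:lin} to the numerator and the denominator of \eqref{eq:quotient}. Because $|T_r(\nu_N)|$ and $|T_2(\nu_N)|$ are at most $\Delta_N$, expanding the quotient adds an error of at most $C\Delta_N^2$. Hence there are constants $c_0,C_0>0$ such that
\begin{equation}\label{eq:key}
X_N-\mu_\prosec=\pm\frac{\mu_\prosec}N\sum_{i=1}^N\varphi(g_i)+R_N,
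\qquad
|R_N|\leq C_0\Delta_N^{1+\theta}\quad\text{if }\Delta_N\leq c_0.
\end{equation}

The variable $\varphi(g)$ is centred and has all moments. Using $b_{s+2}=(m+s)b_s$, we find
\[
\Var\Big(\frac{\|g\|^r}{b_r}\Big)=\frac{b_{2r}}{b_r^2}-1,
\qquad
\Cov\Big(\frac{\|g\|^r}{b_r},\|g\|^2\Big)=r,
\qquad
\Var(\|g\|^2)=2m.
\]
Therefore $\Var(\mu_\prosec\varphi(g))$ is the number $\sigma_\prosec^2$ in \eqref{eq:constants}. It is positive for $r\neq2$, since $\varphi$ is then continuous and not constant. It remains to bound $\Delta_N$.

\begin{lemma}\label{lem:delta}
\begin{itemize}
\item[\rm(a)] If $r\in[1,\infty)$, then $\E\Delta_r(\nu_N)\leq C/\sqrt N$.
\item[\rm(b)] If $r\in[1,2]$, then $\P[\Delta_r(\nu_N)>s]\leq2m\,e^{-cNs^2}$ for $0<s\leq c$.
\end{itemize}
\end{lemma}

\begin{proof}
By rotation invariance, the law of $\|D_{r,\nu_N}(u)-u\|$ does not depend on $u\in\Sm$. For $u=e_1$ this variable equals $\|\frac1N\sum_{i=1}^NY_i\|$, where
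\[
Y_i:=a_r^{-1}\sgn(\langle g_i,e_1\rangle)\,|\langle g_i,e_1\rangle|^{r-1}g_i-e_1.
\]
The $Y_i$ are i.i.d.\ and $\|Y_i\|\leq1+\|g_i\|^r/a_r$. They are centred: the first coordinate by the definition of $a_r$, the others by symmetry. Fubini's theorem gives
\[
\E\Delta_r(\nu_N)=\E\Big\|\frac1N\sum_{i=1}^NY_i\Big\|\leq\Big(\frac{\E\|Y_1\|^2}N\Big)^{1/2},
\]
which is (a).

If $r\leq2$, each coordinate $\xi$ of $Y_1$ is centred and has a finite exponential moment, so $\E e^{\lambda\xi}\leq e^{C\lambda^2}$ for $|\lambda|\leq c$. Jensen's inequality on $\Sm$ and the bound $\|z\|\leq\sqrt m\max_j|z_j|$ give, for $0\leq\lambda\leq c$,
\[
\E e^{\lambda N\Delta_r(\nu_N)}\leq\E e^{\lambda\|Y_1+\cdots+Y_N\|}\leq2m\,e^{CN\lambda^2}.
\]
Markov's inequality with $\lambda=s/(2C)$ proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
By Lemma \ref{lem:delta}(a), the sequence $\sqrt N\Delta_N$ is bounded in probability. Hence $\sqrt NR_N\to0$ in probability by \eqref{eq:key}. The classical CLT for the variables $\varphi(g_i)$ and Slutsky's theorem finish the proof.
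\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mdp}]
Since $r<2$, we have $|\varphi(x)|\leq C(1+\|x\|^2)$, so (F1) applies to the variables $\pm\mu_\prosec\varphi(g_i)$. Fix $\eta>0$ and define $s_N>0$ by $C_0s_N^{1+\theta}=\eta\beta_N/\sqrt N$. As $\beta_N/\sqrt N\to0$, we have $s_N\to0$ and $\sqrt Ns_N/\beta_N\to\infty$. For large $N$, \eqref{eq:key} and Lemma \ref{lem:delta}(b) give
\[
\frac1{\beta_N^2}\log\P\Big[\frac{\sqrt N}{\beta_N}|R_N|>\eta\Big]
\leq\frac1{\beta_N^2}\log\P[\Delta_N>s_N]
\leq\frac{\log(4m)-cNs_N^2}{\beta_N^2}\longrightarrow-\infty.
\]
The theorem now follows from (F2).
\end{proof}

\subsection{Proof of the LDP}\label{sec:ldp}

The next lemma is the weak-topology form of \cite[Theorem 2.8]{KR}. The case $m=1$ is due to Ben Arous, Dembo, and Guionnet \cite[Theorem 6.6]{BDG}. We obtain the upper bound by applying Sanov's theorem to Gaussian vectors of large variance. The lower bound is the usual change of measure, preceded by a correction of the second moments.

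\begin{lemma}\label{lem:sanov}
The sequence $L_N$ satisfies an LDP on $\cP$ with speed $N$ and good rate function $\ISt$.
\end{lemma}

\begin{proof}
For $t\geq1$ let $\gamma_t:=\mathcal N(0,t\Id)$ and $k_t:=\frac m2(\log t-1)$. We have
\begin{equation}\label{eq:density}
\log\frac{\mathrm d\gamma}{\mathrm d\gamma_t}(x)=\frac m2\log t-\Big(1-\frac1t\Big)\frac{\|x\|^2}2,
\end{equation}
and therefore, for $\nu\in\cP$,
\begin{equation}\label{eq:entropy}
H(\nu|\gamma_t)-k_t=\ISt(\nu)+\frac{\tr\cC(\nu)}{2t}.
\end{equation}
As $0\leq\tr\cC(\nu)\leq m$, the function $\ISt$ is a uniform limit of lower semicontinuous functions on the compact set $\cP$. Its sublevel sets are thus compact.

\medskip
\emph{Upper bound.} Let $\cA\subseteq\cP$ be closed and $0<\delta<1$. Let $\mathscr M_\delta$ be the set of symmetric matrices with all eigenvalues in $[1-\delta,1+\delta]$. The sets $\cA_\delta:=\{A\nu:A\in\mathscr M_\delta,\ \nu\in\cA\}$ are compact and decrease to $\cA$ as $\delta\downarrow0$. Consider the event
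\[
\Omega_N:=\{L_N\in\cA,\ S_N^{1/2}\in\mathscr M_\delta\}.
\]
Since $S_N$ is independent of $L_N$ and tends to $\Id$ in probability, $\P[L_N\in\cA]\leq2\P[\Omega_N]$ for large $N$. On $\Omega_N$ we have $\nu_N\in\cA_\delta$ and $\sum_i\|g_i\|^2=N\tr S_N\geq Nm(1-\delta)^2$. Let $\P_t$ be the measure under which the $g_i$ are i.i.d.\ with law $\gamma_t$. By \eqref{eq:density},
\[
\P[\Omega_N]\leq\exp\Big(\frac{Nm}2\Big(\log t-\Big(1-\frac1t\Big)(1-\delta)^2\Big)\Big)\,\P_t[\nu_N\in\cA_\delta].
\]
Apply (F3) under $\P_t$, let $\delta\downarrow0$ using \eqref{eq:inf}, and then use \eqref{eq:entropy}. This gives
\[
\limsup_{N\to\infty}\frac1N\log\P[L_N\in\cA]
\leq k_t+\frac m{2t}-\inf_{\cA}H(\,\cdot\,|\gamma_t)
\leq\frac m{2t}-\inf_{\cA}\ISt.
\]
Letting $t\to\infty$ proves the upper bound.

\medskip
\emph{Lower bound.} Let $\cO$ be open in $\cP$, and let $\nu\in\cO$ with $\ISt(\nu)<\infty$. For $0<\eta<1$ put
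\[
M:=\Id+\frac{1-\eta}\eta\big(\Id-\cC(\nu)\big),
\qquad
\tau:=(1-\eta)\nu+\eta\,\mathcal N(0,M).
\]
Then $\cC(\tau)=\Id$. Also $\tau\to\nu$ in total variation as $\eta\downarrow0$, so we may fix $\eta$ with $\tau\in\cO$. Since $\det M\geq1$,
\[
H(\mathcal N(0,M)|\gamma)=\tfrac12\big(\tr(M-\Id)-\log\det M\big)\leq\tfrac12\tr(M-\Id).
\]
Convexity of the relative entropy now gives $H(\tau|\gamma)\leq(1-\eta)\ISt(\nu)\leq\ISt(\nu)$.

Let $\Q$ be the measure under which the $g_i$ are i.i.d.\ with law $\tau$, and let $\ell_N:=\sum_{i=1}^N\log\frac{\mathrm d\tau}{\mathrm d\gamma}(g_i)$. By the law of large numbers, $\Q$-almost surely $\nu_N\to\tau$, $S_N\to\Id$, and $\ell_N/N\to H(\tau|\gamma)$. In particular, $L_N\to\tau$. So for every $\delta>0$ the event
\[
\Omega_N':=\{L_N\in\cO,\ \ell_N\leq N(\ISt(\nu)+\delta)\}
\]
satisfies $\Q[\Omega_N']\to1$. The lower bound follows from
\[
\P[L_N\in\cO]\geq\E_\Q\big[e^{-\ell_N}\mathbf 1_{\Omega_N'}\big]\geq e^{-N(\ISt(\nu)+\delta)}\,\Q[\Omega_N'].\qedhere
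\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ldp}]
Suppose that $\tau_n\to\tau$ in $\cP$. Second moments are bounded on $\cP$ and $r<2$, so uniform integrability gives $h(Z_r(\tau_n),u)\to h(Z_r(\tau),u)$ for each $u$. By Jensen's inequality all these sets lie in $\B_2^m$. Their support functions are therefore $1$-Lipschitz, and the convergence is uniform on $\Sm$.

It follows that $\cP_0:=\{\nu\in\cP:\min_{\Sm}h(Z_r(\nu),\,\cdot\,)>0\}$ is open in $\cP$. If $\tau\in\cP_0$ and $0<\delta<1$, then $(1-\delta)Z_r(\tau)\subseteq Z_r(\tau_n)\subseteq(1+\delta)Z_r(\tau)$ for large $n$. Hence $F_r$ is continuous on $\cP_0$, for projections as well as for sections. A measure in $\cP\setminus\cP_0$ is supported on a linear hyperplane, so $\cP_0$ contains $L_N$ and every $\nu$ with $\ISt(\nu)<\infty$. Since $X_N=F_r(L_N)$, Lemma \ref{lem:sanov} and (F4) prove the theorem.
\end{proof}

\begin{rmk}\label{rmk:rate}
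In \cite{PTT} the rate function is built in two stages. Let $u_1,u_2,\ldots$ be dense in $\Sm$. With the exponents normalized as in the proof given there, a function $f\in C(\Sm)$ is first assigned the cost
\[
\sup_{k\in\N}\ \inf\big\{\ISt(\nu)\,:\,\nu\in\cP,\ h(Z_r(\nu),u_j)^r=f(u_j)\text{ for }j\leq k\big\}.
\]
This cost is then minimized over all $f$ that correspond to volume $x$. By the continuity shown above, the constraint sets are compact, and they decrease to $\{\nu\in\cP:h(Z_r(\nu),\,\cdot\,)^r=f\}$. By \eqref{eq:inf}, the cost of $f$ is the infimum of $\ISt$ over the latter set. The two stages together thus give $I^\prosec_{\mathrm{LDP}}(x)$.
\end{rmk}

\end{document}
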